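\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\G{\mathfrak{G}}
\def\L{\mathcal{L}}
\def\C{\mathcal{C}}
\def\M{\mathcal{M}}
\def\s{\bm{s}}
\def\e{\bm{e}}
\def\lk{\operatorname{lk}}
\def\HFL{\widehat{HFL}}

\title{The four-genus of $L$-space links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $L$-space links of $4$-genus one: up to split unknots, they are the right-handed trefoil, the Whitehead link and the Borromean rings. We also show that B.~Liu's lower bound for the $4$-genus, given by the zero set of the $h$-function, is not sharp for $L$-space links. It can fail by an arbitrarily large amount for all orientations of a link at once. It is sharp, and describes all genera of disjoint surfaces in $B^4$, when all but one of the components have genus at most one in the complement of the others.
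\end{abstract}

\maketitle

\section{Introduction}

Let $\L=L_1\cup\dots\cup L_n\subset S^3$ be an oriented link whose pairwise linking numbers vanish. Write $\G(\L)$ for the set of vectors $(g_1,\dots,g_n)$ such that the $L_i$ bound disjoint smooth oriented surfaces of genera $g_i$ in $B^4$. The \emph{$4$-genus} $g_4(\L)$ is the least value of $g_1+\dots+g_n$ on $\G(\L)$. Extending Rasmussen's inequality for knots, B.~Liu \cite[Theorem 1.1]{Liu} proved that every vector of $\G(\L)$ satisfies
\begin{equation}\label{liu}
h(\s)\le\sum_{i=1}^n\max\left(0,\left\lceil\frac{g_i-|s_i|}{2}\right\rceil\right)\qquad\text{for all }\s\in\Z^n,
\end{equation}
where $h$ is the $h$-function from link Floer homology. Put
$$\G_{HF}(\L)=\{\s\succeq\bm0\mid h(\s)=0\},\qquad g_{HF}(\L)=\min_{\s\in\G_{HF}(\L)}(s_1+\dots+s_n).$$
Then $\G(\L)\subseteq\G_{HF}(\L)$ and $g_4(\L)\ge g_{HF}(\L)$.

For an $L$-space link the Alexander polynomials of the sublinks determine $h$, and for an $L$-space knot both $g_4$ and $g_{HF}$ equal the Seifert genus. Liu showed that the only $L$-space links of $4$-genus zero are unlinks. She also verified $\G=\G_{HF}$ for a family of two-bridge links, the Borromean rings, the mirror of $L7a3$, and their sufficiently positive cables. This leaves two questions. Which $L$-space links have small positive $4$-genus? Does $g_{HF}$ compute the $4$-genus of every $L$-space link? Our main result treats genus one, with any number of components.

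\begin{theorem}\label{genusone}
For an $L$-space link $\L$ with vanishing pairwise linking numbers, the following are equivalent:
\begin{enumerate}
\item $g_4(\L)=1$;
\item $g_{HF}(\L)=1$;
\item $\L$ is the split union of a (possibly empty) unlink with the right-handed trefoil, the Whitehead link or the Borromean rings.
\end{enumerate}
\end{theorem}

For knots this follows from Ghiggini's theorem \cite{Ghi}. The closest result for links is due to Gorsky, Lidman, Liu and Moore \cite{GLLM}, who recognize the Whitehead link and the Borromean rings from their whole $h$-functions. We use their theorem as the last step. The difficulty is that genus one confines $h$ in only one coordinate, so that \eqref{liu} allows infinitely many $h$-functions even for two components. To exclude them, we cut the exterior along a genus one Seifert surface. The result has sutured Floer homology so small that its torsion can depend on only one of its three variables, and the Torres formulas then determine that torsion at $1$.

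The answer to the second question is no. Since $g_4$ ignores orientations and $g_{HF}$ does not, one might hope for equality after orienting the link well. This fails too.

\begin{theorem}\label{fails}
There are two-component $L$-space links $\L_k$, $k\ge1$, with linking number $0$, and a constant $c_0$, such that for every orientation of $\L_k$
$$g_{HF}(\L_k)\le 3k+c_0\qquad\text{and}\qquad g_4(\L_k)\ge\tfrac{10}{3}k-c_0.$$
\end{theorem}

Example \ref{small} gives an oriented $L$-space link with $g_{HF}=2$ and $g_4\ge3$. So Theorem \ref{genusone} covers the last value of $g_{HF}$ up to which equality always holds.

Equality does hold for a large class of links. Let $\gamma_i(\L)$ be the least genus of a Seifert surface for $L_i$ in $S^3$ that misses the other components.

\begin{theorem}\label{sharp}
Let $\L$ be an $L$-space link with vanishing pairwise linking numbers.
\begin{enumerate}
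\item $\gamma_i(\L)$ is the least $a\ge0$ such that $h_\L(\s)=h_{\L\setminus L_i}(\s\setminus s_i)$ whenever $s_i\ge a$.
\item Suppose that $\s\succeq\bm0$, and that $0<s_i<\gamma_i(\L)$ for at most one $i$. Then $\s\in\G(\L)$ if and only if $h(\s)=0$.
\end{enumerate}
In particular, if $\gamma_i(\L)\le1$ for all but one $i$, then $\G(\L)=\G_{HF}(\L)$.
\end{theorem}

For two components, the relation between $h$ and the Thurston norm behind part (1) appears in \cite{Liu2} and \cite[Section 7]{CZZ}.

These results do not compute the $4$-genus of every $L$-space link, and we do not know the exact value of $g_4(\L_k)$. The full system \eqref{liu} is stronger than the inclusion $\G\subseteq\G_{HF}$, because it forces $h(\pm g_1,\dots,\pm g_n)=0$ for all signs at once. We have not been able to decide whether that system characterizes $\G(\L)$ for $L$-space links.

\medskip
{\bf Organization of the paper.} Section \ref{background} collects the facts that we quote. Section \ref{proofs} proves Theorem \ref{sharp} and then Theorem \ref{genusone}. Section \ref{examples} contains the examples and the proof of Theorem \ref{fails}.

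\medskip
{\bf Notations and Conventions.} Floer homology has coefficients in $\F=\Z/2\Z$. Vectors are bold, $\succeq$ compares them coordinatewise, $\e_i$ is a standard basis vector, and $\e_B=\sum_{i\in B}\e_i$. Deleting the $i$th entry of $\s$ gives $\s\setminus s_i$. The sign $\doteq$ means equality up to $\pm$ a monomial, and $\bar f$ is $f$ with all variables inverted. ``The Whitehead link'' has the chirality that makes it an $L$-space link.

\section{Background}\label{background}

\subsection{The $h$-function}
An oriented link $\L$ determines subcomplexes $A^-(\s)\subset CF^-(S^3)$. They are indexed by an affine lattice, which is $\Z^n$ when the linking numbers vanish. The top degree of a non-torsion class in $H_*(A^-(\s))$ is $-2H(\s)$. The function $H$ is nonnegative, and it is zero when all $s_i$ are large. For a framing matrix $\Lambda$ with large diagonal entries, the large surgery theorem \cite{MO,BG} gives
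\begin{equation}\label{dinv}
d(S^3_\Lambda(\L),\mathfrak s_{\s})=\frac{\bm c^T\Lambda^{-1}\bm c-n}{4}-2H(\s),\qquad \bm c=2\s-\Lambda\bm1.
\end{equation}
Here $\mathfrak s_{\s}$ is the restriction of the Spin$^c$ structure with first Chern class $\bm c$ on the trace of the surgery.

For the rest of this section the linking numbers vanish. Then $h(\s)=H(\s)-\sum_i\max(-s_i,0)$, and the empty link has $h=0$.

\begin{lemma}\label{props}
The function $h$ is nonnegative and has the following properties.
\begin{enumerate}
\item Moving one coordinate one step away from $0$ lowers $h$ by $0$ or $1$.
\item $h(-\s)=h(\s)$. Reversing the orientation of $L_i$ replaces $s_i$ by $-s_i$.
\item $h_\L(\s)=h_{\L\setminus L_i}(\s\setminus s_i)$ when $|s_i|$ is large.
\item $h$ is additive under split union.
\end{enumerate}
\end{lemma}

See \cite[Lemma 2.7]{GLLM} and \cite[Proposition 3.11]{BG}. The statement about orientations follows from \eqref{dinv}, as the surgered manifold does not depend on them.

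For a set $I$ of components, let $L_I$ be the sublink and put
$$h'_I=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}h_{L_{I'}},\qquad\text{so that}\qquad h=\sum_I h'_I.$$
Each $h'_I$ is a symmetric, finitely supported function on $\Z^I$. We omit $I$ when $L_I=\L$.

\subsection{$L$-space links}
A link is an \emph{$L$-space link} if all of its sufficiently large positive surgeries are $L$-spaces. Equivalently, $H_*(A^-(\s))\cong\F[U]$ for all $\s$, and this property passes to sublinks \cite{YLiu}. We use two ways of producing $L$-spaces and $L$-space links.

\begin{lemma}\label{criterion}
\textup{(1) \cite{OS2}} If $Y_0,Y_1,Y_2$ is a surgery triad, $Y_0$ and $Y_1$ are $L$-spaces, and $|H_1(Y_2)|=|H_1(Y_0)|+|H_1(Y_1)|$, then $Y_2$ is an $L$-space.

\textup{(2) \cite[Corollary 2.8]{YLiu}} A link with vanishing linking numbers is an $L$-space link if there are positive integer framings for which surgery on every sublink is an $L$-space.
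\end{lemma}

Let $\L$ be an $L$-space link. The inclusion $A^-(\s-\e_i)\subset A^-(\s)$ acts on homology as $U^{H(\s-\e_i)-H(\s)}$. The group $HFL^-(\s)$ is the homology of the iterated cone of the inclusions among the $A^-(\s-\e_B)$, and a spectral sequence \cite[Proposition 3.8]{GH} gives
\begin{equation}\label{hat}
\dim\HFL(\s)\le\sum_{B}\dim HFL^-(\s+\e_B).
\end{equation}
By \cite[Section 3]{GLLM}, for $n\ge2$ we have
\begin{equation}\label{alex}
\Delta_\L\doteq\prod_i(t_i-1)\sum_{\s}h'(\s)\,\bm t^{\s},
\end{equation}
and for $n=3$ we have
\begin{equation}\label{milnor}
\sum_{\s}h'(\s)=\mu_{123}(\L)^2\ge0.
\end{equation}
Formula \eqref{milnor} is Cochran's formula for the $z^4$ coefficient of the Conway polynomial \cite{Coc}. Its sign is the same for all links, because link Floer homology categorifies the Conway function \cite{BC}, and it can be read off from the Borromean rings.

\begin{theorem}[{\cite[Theorem 1.6 and Lemma 4.6]{GLLM}}]\label{detect}
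Let $\L$ be an $L$-space link with two or three components, whose proper sublinks are unlinks. If $h$ is $1$ at the origin and $0$ elsewhere, then $\L$ is the Whitehead link or the Borromean rings.
\end{theorem}

\subsection{Torsion}
We write $\tau$ for the maximal abelian Reidemeister torsion, and $\tau^\varphi$ for the torsion with coefficients twisted by $\varphi$; see \cite{Tur}. Torsion is multiplicative in exact sequences. A circle with holonomy $t\ne1$ has torsion $(t-1)^{-1}$, and a torus with nontrivial holonomy has torsion $1$.

Let $M$ have nonempty toral boundary and free $H_1(M)$ of rank at least two. If $\varphi$ maps $H_1(M)$ onto a nontrivial free abelian group $G$, then $\tau^\varphi(M)\doteq\varphi(\tau(M))$. When $G$ has rank at least two, this is the order of $H_1(M;\Z[G])$. In particular, the exterior of a link with at least two components has torsion $\Delta$.

For any link with $l_i=\lk(L_i,L_n)$, the Torres formulas \cite{Tor} state that
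\begin{equation}\label{torres}
\Delta_{\L}(t_1,\dots,t_{n-1},1)\doteq
\begin{cases}
(t_1^{l_1}\cdots t_{n-1}^{l_{n-1}}-1)\,\Delta_{\L\setminus L_n}&n\ge3,\\[2pt]
\dfrac{t_1^{l_1}-1}{t_1-1}\,\Delta_{L_1}&n=2.
\end{cases}
\end{equation}
Finally, let $N$ be a balanced sutured manifold. Friedl, Juh\'asz and Rasmussen \cite{FJR} identify the coefficients of $\tau(N,R_-)$ with the Euler characteristics of the Spin$^c$ summands of $SFH(N)$. Writing $\|\cdot\|$ for the sum of the absolute values of the coefficients, we obtain
\begin{equation}\label{fjr}
\|\tau(N,R_-)\|\le\dim SFH(N).
\end{equation}

\section{The proofs of the main theorems}\label{proofs}

\subsection{Seifert surfaces and surfaces in the $4$-ball}\

\medskip\noindent
{\bf Proof of Theorem \ref{sharp}:}
(1) Suppose that $\gamma_i\le a$. If $a=0$, then $L_i$ is a split unknot and Lemma \ref{props}(4) applies. Otherwise, let $I$ contain $i$. If $|I|\ge2$, then $\Delta_{L_I}$ has breadth at most $2a-1$ in $t_i$ \cite{McM}. By \eqref{alex} and symmetry, $h'_I(\s)=0$ for $s_i\ge a$. For $I=\{i\}$ the same conclusion follows from \eqref{liu}. Summing over $I$ gives $h_\L(\s)=h_{\L\setminus L_i}(\s\setminus s_i)$ for $s_i\ge a$.

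Conversely, assume this equality. We may suppose that $L_i$ is not a split unknot. We may also delete all split unknots, which changes neither $\gamma_i$ nor the hypothesis. For $s_i>a$ we have $H(\s-\e_i)=H(\s)$, so $A^-(\s-\e_i)\subset A^-(\s)$ is a quasi-isomorphism. Hence $HFL^-(\s)=0$, and $\HFL(\s)=0$ by \eqref{hat}. Let $x$ be the Thurston norm of the class dual to the meridian of $L_i$. For a link without split unknots, Ozsv\'ath and Szab\'o \cite[Theorem 1.1]{OS4} prove that
$$x+1=2\max\{s_i\mid\HFL(\s)\ne0\}.$$
Thus $x\le2a-1$.

Choose a norm-minimizing surface with essential boundary curves and no spheres or disks. Its boundary is homologous to the longitude on the torus around $L_i$, and to zero on the other tori. Repeatedly join adjacent, oppositely oriented boundary curves by annuli, until only the longitude of $L_i$ remains. The Euler characteristic is unchanged, and every component still has $\chi\le0$. The component with boundary is therefore a Seifert surface of genus at most $a$.

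(2) One implication is \eqref{liu}. For the other we use the following observation. If $s_j\ge\gamma_j(\L)$ and $\s\setminus s_j\in\G(\L\setminus L_j)$, then $\s\in\G(\L)$. Indeed, extend the other components straight across a collar $S^3\times[0,1]$, and cap them off in the remaining ball. Cap off $L_j$ by a Seifert surface at level $1/2$.

Assume that $h(\s)=0$. Deleting components preserves the vanishing of $h$ by Lemma \ref{props}, and it cannot increase any $\gamma_j$. By the observation, we may therefore assume that $s_j=0$ for all $j$ except one index $i$. Lemma \ref{props}(1) now gives $h(\bm v)=0$ whenever $v_i\ge s_i$, so $h_{\L\setminus L_i}\equiv0$. By part (1), $\L\setminus L_i$ is an unlink and $\gamma_i\le s_i$. The observation gives $\s\in\G(\L)$.
\qed

\subsection{Links of $4$-genus one}
In this subsection $\L=K\cup\C$ is an $L$-space link with vanishing linking numbers, where $\C=C_1\cup\dots\cup C_r$ and $r\ge1$. We write lattice points as $(s,\bm v)$, and we assume:
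\begin{equation}\label{star}
K\text{ is an unknot, and }h(s,\bm v)=0\text{ for }s\ne0.
\end{equation}
This condition passes to sublinks that contain $K$. It implies that $h\le1$, by Lemma \ref{props}. By Theorem \ref{sharp}(1), $\C$ is an unlink and $K$ bounds a surface of genus at most one in its complement.

The function $h'$ is supported on $s=0$. Put $P=\sum_{\bm v}h'(0,\bm v)\,\bm t^{\bm v}$, and let $u$ be the meridian of $K$. Let $E$ be the exterior of $\L$, let $X$ be the exterior of $\C$, and let $X_0$ be the result of $0$-surgery on $K$ in $X$. The core of the surgery torus is homologous to $u$, so \eqref{alex} gives
\begin{equation}\label{P}
\Delta_\L\doteq(u-1)\prod_j(t_j-1)\,P,\qquad\tau(X_0)\doteq\prod_j(t_j-1)\,P.
\end{equation}

\begin{lemma}\label{three}
If $r\ge3$, then $P=0$.
\end{lemma}

\begin{proof}
Let $\Bbbk=\Q(t_1,\dots,t_r)$, and suppose that $P\ne0$. Over the principal ideal domain $\Bbbk[u^{\pm1}]$, the module $H_1(E;\Bbbk[u^{\pm1}])$ has order $u-1$, and $H_0$ vanishes. By universal coefficients, $H_1(E;\Bbbk)$ is one-dimensional, where $u$ now acts trivially. But this space surjects onto $H_1(X;\Bbbk)$. The latter has dimension $r-1$, because $\pi_1(X)$ is free of rank $r$. Hence $r\le2$.
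\end{proof}

\begin{lemma}\label{two}
If $r=2$, then $P=0$ or $P=1$.
\end{lemma}

\begin{proof}
Let $R=\Z[t_1^{\pm1},t_2^{\pm1}]$. Since $X\simeq S^1\vee S^1\vee S^2$, both $H_1(X;R)$ and $H_2(X;R)$ are free of rank one. They are generated by lifts of the commutator of the meridians and of the splitting sphere. The equivariant intersection number of these generators is $(t_1-1)(t_2-1)$, up to a unit. A lift of $K$ represents $f$ times the commutator, for some $f\in R$. By sesquilinearity, the intersection number of the sphere with this lift is
$$q\doteq(t_1-1)(t_2-1)\bar f.$$
In the exact sequence
$$H_2(X;R)\to H_2(X,E;R)\cong R\to H_1(E;R)\to H_1(X;R)\to0,$$
the first map is multiplication by $q$. So $H_1(E;R)\cong R/(q)\oplus R$, and the longitude of $K$ has second coordinate $f$. Killing the longitude shows that $H_1(X_0;R)$ has a triangular presentation matrix with diagonal entries $q$ and $f$. Comparing with \eqref{P} gives $P\doteq f\bar f$. Both sides are symmetric, so $P=\pm f\bar f$.

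The constant term of $f\bar f$ is the sum of the squares of the coefficients of $f$. The constant term of $P$ is
$$h_\L(\bm0)-h_{K\cup C_1}(\bm0)-h_{K\cup C_2}(\bm0).$$
Each of these three numbers is $0$ or $1$, and the first is at least as large as the others. So the constant term has absolute value at most $1$. It follows that $f$ is zero or a unit, and that $P\in\{0,\pm1\}$. Formula \eqref{milnor} excludes $P=-1$.
\end{proof}

The case $r=1$ requires a look inside the complement of a Seifert surface.

\begin{lemma}\label{one}
If $r=1$, then $P=0$ or $P=1$.
\end{lemma}

\begin{proof}
Write $C=C_1$ and $t=t_1$. Here $h'=h$. If $P\ne0$, then Lemma \ref{props} shows that $P=\sum_{|v|\le b}t^v$ for some $b\ge0$. Assume that $b\ge1$. Let $S$ be a genus one Seifert surface for $K$ that misses $C$. Give $E$ two meridional sutures on each torus, and let $N$ be the result of decomposing along $S$.

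\smallskip\noindent
\emph{Step 1: $\dim SFH(N)\le6$.}
The sutured Floer homology of $E$ is $\HFL(\L)$ \cite{J1}. By Juh\'asz's decomposition theorem, $SFH(N)$ is the summand in which the Alexander grading of $K$ is extremal for $S$ \cite[Theorem 1.3 and the proof of Theorem 1.5]{J2}. So it has the dimension of $\bigoplus_v\HFL(1,v)$.

Put $D_v=A^-(1,v)/A^-(0,v)$. Its homology is $\F[U]/U^{h(0,v)}$, which is $\F$ for $|v|\le b$ and zero otherwise. The group $HFL^-(1,v)$ is the homology of the cone of $D_{v-1}\to D_v$. For $v\ge1$ this map is onto in homology, since $A^-(1,v-1)\subset A^-(1,v)$ is a quasi-isomorphism. Hence, for $v\ge1$, the group $HFL^-(1,v)$ is $\F$ if $v=b+1$ and zero otherwise. Also $\dim HFL^-(1,0)\le2$ and $HFL^-(2,v)=0$. Since $b\ge1$, inequality \eqref{hat} gives
$$\sum_{v\ge1}\dim\HFL(1,v)\le2,\qquad\dim\HFL(1,0)\le2.$$
Reversing $C$ leaves $h$ unchanged and replaces $v$ by $-v$ in $\HFL$ \cite{OS3}. So the gradings $v\le-1$ also contribute at most $2$.

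\smallskip\noindent
\emph{Step 2: closing up $N$.}
Cap off $S$ to a nonseparating torus $T\subset X_0$, and let $W$ be $X_0$ cut along $T$. Thus $W$ is obtained from $N$ by attaching a $2$-handle along the suture parallel to $\partial S$. Since $K$ is unknotted, $T$ lies in $S^3_0(K)=S^1\times S^2$. There it compresses, so it is a nonseparating sphere with a tube attached on one side. Cutting $S^1\times S^2$ along $T$ therefore gives the connected sum of a solid torus and a knot exterior. This is the exterior of a split link $J_1\sqcup J_2\subset S^3$. Consequently $W$ is the exterior of a link $J_1\cup J_2\cup C'\subset S^3$, in which $C'$ has the same meridian $t$ as $C$. Let $y_i$ be the meridian of $J_i$, and let $\Delta(y_1,y_2,t)\doteq\tau(W)$ be the Alexander polynomial of this link.

Let $\varphi\colon H_1(X_0)\to\langle t\rangle$ send $u$ to $1$ and $t$ to $t$. By \eqref{P}, $\tau^\varphi(X_0)\doteq(t-1)P\ne0$, so $H_*(X_0;\Q(t))=0$. We claim that $\varphi$ is nontrivial on $T$. Otherwise $T$ and the meridian of $K$, which meet once, would lift to cycles with equivariant intersection number a unit. These cycles would be nonzero in homology. So $\tau^\varphi(T)=1$, and multiplicativity gives
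\begin{equation}\label{special}
\varphi(\Delta)\doteq\tau^\varphi(X_0)\doteq(t-1)P.
\end{equation}

\smallskip\noindent
\emph{Step 3: $\Delta$ depends only on $t$.}
The surface $R_-\subset\partial N$ consists of a copy $S_-$ of $S$ and an annulus whose core is $t$. The $2$-handle caps off $S_-$ to a boundary torus $T_-$ of $W$, and it changes neither $H_1$ nor the relative chain complex. Hence $\tau(N,S_-)\doteq\tau(W,T_-)\doteq\Delta$, and
$$\tau(N,R_-)\doteq(t-1)\Delta.$$
As $J_1\sqcup J_2$ is split, \eqref{torres} gives $\Delta(y_1,y_2,1)=0$. Write $\Delta=(t-1)Q$. By Step 1 and \eqref{fjr},
$$\|(t-1)^2Q\|\le6.$$
Expand $Q$ as a sum of monomials in $y_1,y_2$, with coefficients in $\Z[t^{\pm1}]$. A nonzero multiple of $(t-1)^2$ in $\Z[t^{\pm1}]$ has norm at least $4$. Indeed, its norm is even, and the only multiples of $t-1$ of norm $2$ are the binomials $t^i-t^j$, which have a simple root at $1$. So exactly one monomial in $y_1,y_2$ occurs, and we may take $Q=Q(t)$. Then \eqref{special} gives $|Q(1)|=2b+1$.

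\smallskip\noindent
\emph{Step 4: the contradiction.}
Put $l_i=\lk(J_i,C')$. Deleting $J_1$ in \eqref{torres} gives
$$(t-1)Q(t)\doteq(t^{l_1}-1)\,\Delta_{J_2\cup C'}(y_2,t).$$
Divide by $t-1$, set $t=1$, and apply \eqref{torres} again:
$$Q(1)\doteq l_1\,\frac{y_2^{l_2}-1}{y_2-1}\,\Delta_{J_2}(y_2).$$
The left side is a nonzero integer, so $|l_2|=1$. Setting $y_2=1$ then gives $|Q(1)|=|l_1|$. Exchanging $J_1$ and $J_2$ shows that $|l_1|=1$ too. Hence $2b+1=1$, contrary to $b\ge1$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{genusone}:}
The links in (3) have $4$-genus one \cite[Section 4]{Liu}. If $g_4=1$, then $g_{HF}\le1$. If $g_{HF}$ were $0$, then $h\equiv0$ and $\L$ would be an unlink by Theorem \ref{sharp}(1). It remains to show that (2) implies (3).

Order the components so that $h(\e_1)=0$, and write $\L=K\cup C_1\cup\dots\cup C_r$. By Lemma \ref{props}, $h(s,\bm v)=0$ for $s\ne0$, and $h\le1$. Also $h(\bm0)=1$.

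Suppose first that $h_K(0)=1$. Then $h(0,\bm v)=1$ for all $\bm v$. By Theorem \ref{sharp}(1), each $C_j$ is a split unknot and $K$ has genus one. An $L$-space knot of genus one is the right-handed trefoil \cite{Ghi}.

Otherwise $h_K\equiv0$, so $K$ is an unknot and \eqref{star} holds. Consider the decomposition $h=\sum_Ih'_I$. A term vanishes if $L_I$ does not contain $K$, or if $L_I=K$. By Lemmas \ref{three}, \ref{two} and \ref{one}, each remaining term either vanishes or is the characteristic function of the origin in $\Z^I$, with $|I|\in\{2,3\}$. Since $h(\bm0)=1$, exactly one term is nonzero, and $h=h'_I$ for that $I$. By Theorem \ref{sharp}(1), the components outside $L_I$ are split unknots, and the proper sublinks of $L_I$ are unlinks. Theorem \ref{detect} identifies $L_I$.
\qed

\section{Examples}\label{examples}

\subsection{Links for which the bound is sharp}

\begin{example}
Draw the unknot $K$ as the closure of the $2$-braid $\sigma^{g+1}\sigma^{-g}$. Around each negative crossing put a circle $C_j$ that has linking number $0$ with $K$, so that $+1$-surgery on $C_j$ makes the crossing positive. Surgery on $i$ of these circles turns $K$ into $T(2,2i+1)$. By Lemma \ref{criterion}(2), $K\cup C_1\cup\dots\cup C_g$ is an $L$-space link. Tubing a crossing disk along $K$ shows that each $C_j$ bounds a genus one surface missing the other components. So Theorem \ref{sharp} gives $\G=\G_{HF}$ for these $(g+1)$-component links.
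\end{example}

\subsection{Twisting}
The next lemma bounds $H$ from above. Its proof is the method used for crossing changes by Borodzik and Gorsky \cite{BG}. Linking numbers are arbitrary here.

\begin{lemma}\label{twist}
Let $C$ be an oriented unknot disjoint from $\L$. Put $w_i=\lk(C,L_i)$ and $w=\sum_iw_i$. If $\L'$ is obtained from $\L$ by $-1$-surgery on $C$, that is, by a right-handed full twist, then
$$H_{\L'}\Big(\s+\frac{w-1}{2}\,\bm w\Big)\le H_\L(\s).$$
\end{lemma}

\begin{proof}
Let $V$ be the trace of a large surgery $\Lambda$ on $\L$. Let $Z$ be the cobordism given by a $(-1)$-framed handle along $C$. Then $V\cup Z\cong V'\#\overline{\mathbb{CP}^2}$, where $V'$ is the trace of the surgery $\Lambda'=\Lambda+\bm w\bm w^T$ on $\L'$. Both traces are positive definite, so $Z$ is negative definite.

Let $x_i$ and $e$ be the classes of the handles. The standard basis of $H_2(V')$ consists of the classes $x_i+w_ie$. Take the Spin$^c$ structure whose Chern class is $\bm c=2\s-\Lambda\bm1$ on $V$ and is $-1$ on $e$. On $V'$ its Chern class is
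$$\bm c'=\bm c-\bm w=2\s'-\Lambda'\bm1,\qquad\text{where }\s'=\s+\tfrac{w-1}2\bm w.$$
On $Z$ it has square $\bm c'^T\Lambda'^{-1}\bm c'-1-\bm c^T\Lambda^{-1}\bm c$. The inequality for negative definite cobordisms \cite{OS1} says that
$$d(\partial V')\ge d(\partial V)+\tfrac14\big(c_1^2|_Z+1\big).$$
Substituting \eqref{dinv} gives $H_{\L'}(\s')\le H_\L(\s)$.
\end{proof}

\begin{example}\label{small}
Draw $T(3,4)$ as the closure of $(\sigma_1\sigma_2)^4$, and attach a half-twisted band that appends the letter $\sigma_2^{-1}$. The result $\M_0$ is the link of the singularity $x(y^2-x^3)$, hence an $L$-space link \cite{GN}. It consists of an unknot and a trefoil with linking number $2$. Let $C$ encircle the band, and let $\M_j$ be the result of $-1/j$-surgery on $C$. Its linking number is $2-j$.

Take large framings $d_1,d_2$ on $\M_0$. With $0$-surgery on $C$, a handle slide and a cancellation give $(d_1+d_2+4)$-surgery on $T(3,4)$, which is an $L$-space. With $-1/j$-surgery on $C$, we get $(d_1+j,d_2+j)$-surgery on $\M_j$. Its first homology has order $d_1d_2-4+j(d_1+d_2+4)$. By Lemma \ref{criterion}(1) and induction, every $\M_j$ with $j\ge0$ is an $L$-space link.

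The link $\M_2$ has linking number $0$. Cutting the band turns disjoint surfaces bounded by $\M_2$ into a surface of the same total genus bounded by $T(3,4)$. So $g_4(\M_2)\ge3$ \cite{KM}. Now reverse the unknotted component. We obtain $\M_2$ from the closure of $\sigma_1\sigma_2\sigma_2^{-1}$, an unlink, by one twist along the braid axis and two twists along $C$. These have $\bm w=(-1,2)$ and $\bm w=(1,1)$ respectively. Lemma \ref{twist} gives $h(1,1)=0$. Together with Theorem \ref{genusone}, this shows that $g_{HF}(\M_2)=2$ for this orientation.
\end{example}

\subsection{Links for which no orientation is sharp}
Let $a$ and $c$ be curves on the Heegaard torus of $S^3$ that meet once and bound disks on opposite sides. A neighborhood $F_{0,0}$ of $a\cup c$ in the torus is a plumbing of two annuli. Let $C_a$ and $C_c$ be small circles around these annuli, away from the plumbing square. Doing $-1/k$-surgery on $C_a$ and $-1/m$-surgery on $C_c$ gives a twisted plumbing $F_{k,m}\subset S^3$. Choose orientations so that its Seifert form, in the basis $a,c$, is
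$$\lk(\xi,\eta^+)=k\,\xi_1\eta_1+m\,\xi_2\eta_2+\xi_2\eta_1.$$
Let $\xi$ and $\eta$ be the simple closed curves in the classes $a+2c$ and $2a-c$. Define $\L_{k,m}=L_1\cup L_2$, where $L_1=\xi$ and $L_2$ is the push-off $\eta^+$. The linking number and the surface framings are
$$\lk(L_1,L_2)=2k-2m+4,\qquad\lambda_1=k+4m+2,\qquad\lambda_2=4k+m-2.$$
We set $\L_k=\L_{k,k+2}$. Its linking number is $0$.

\begin{proposition}\label{lspace}
For $k\ge1$, the link $\L_k$ is an $L$-space link.
\end{proposition}

\begin{proof}
Let $Y(k,m)$ be $(\lambda_1+1,\lambda_2+1)$-surgery on $\L_{k,m}$. We regard it as a surgery on the fixed link $\L_{0,0}\cup C_a\cup C_c$. We also allow $k=\infty$ or $m=\infty$, which stands for $0$-surgery on the corresponding circle. The linking matrix gives
$$|H_1(Y(k,m))|=25(k-1)(m-1)+20(k-1)+40(m-1)+16$$
for $k,m\ge1$. The presentation determinant is linear in each slope, so the order for an infinite parameter is the coefficient of that parameter. The triads $Y(k,m),Y(\infty,m),Y(k+1,m)$, and the similar triads in $m$, therefore satisfy the additivity condition of Lemma \ref{criterion}(1). To prove that every $Y(k,m)$ with $k,m\ge1$ is an $L$-space, it suffices to treat $k,m\in\{1,\infty\}$.

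After $-1$-surgery or $0$-surgery on its circle, each annulus is the page of an open book. The monodromy is a left-handed Dehn twist or the identity, respectively. So $F_{k,m}$ is the page of the Murasugi sum of these open books \cite{Gab}. The curves $L_1$ and $L_2$ lie on nearby pages, and surgery with page framing plus one adds a left-handed twist about each. Thus $-Y(k,m)$ has a genus one open book with monodromy $AB$, where
$$A\in\{1,\ T_a,\ T_c,\ T_aT_c,\ T_cT_a\},\qquad B\in\{T_\xi T_\eta,\ T_\eta T_\xi\},$$
and $T$ denotes a right-handed twist. On homology, the twists $T_a,T_c,T_\xi,T_\eta$ act by
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\-1&1\end{pmatrix},\quad\begin{pmatrix}-1&1\\-4&3\end{pmatrix},\quad\begin{pmatrix}3&4\\-1&-1\end{pmatrix},$$
or all act by the inverse matrices. In every case the trace of $AB$ is one of $-14,-18,-23,-29,-38$.

By Murasugi's normal form, a mapping class whose trace has absolute value greater than $2$ is conjugate to
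$$(T_aT_c)^{3d}\,\psi,\qquad\psi=T_aT_c^{-a_1}\cdots T_aT_c^{-a_r},$$
with all $a_i\ge0$ and some $a_i>0$. Baldwin \cite[Theorem 4.1]{Bal} proved that the open book gives an $L$-space if and only if $|d|\le1$.

To find $d$, let the mapping class group act on the universal cover $\mathbb R$ of the circle of lines in $H_1(F_{0,0};\mathbb R)$. The element $(T_aT_c)^3$ acts as translation by $\pi$. A right-handed twist about a nonseparating curve has fixed points, and it moves each point forward by an amount in $[0,\pi)$. The same bound holds for $T_aT_c$ and $T_cT_a$, whose cubes translate by $\pi$. So $AB$ moves each point by an amount in $[0,3\pi)$. On the other hand, $\psi$ maps the interval of positive slopes into itself, so it has a fixed point. Hence $AB$ moves some point by $d\pi$, and $d\in\{0,1,2\}$. Since $\psi$ has positive trace and $AB$ has negative trace, $d$ is odd. Thus $d=1$, and $Y(k,m)$ is an $L$-space.

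Finally, $L_1$ is a closed $2$-braid about $C_c$ and meets the disk of $C_a$ once, so it is $T(2,2m\pm1)$. Likewise $L_2$ is $T(2,2k\pm1)$. As $\lambda_1+1\ge2m-1$ and $\lambda_2+1\ge2k-1$, the surgeries on the single components are $L$-spaces. Lemma \ref{criterion}(2) completes the proof.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{fails}:}
Below, $O(1)$ is a quantity bounded independently of $k$, and $m=k+2$. Thus $\lambda_1=5k+10$ and $\lambda_2=5k$.

\smallskip\noindent
\emph{The upper bound for $g_{HF}$.}
Fix $\s^0\succeq\bm0$ with $H_{\L_{0,0}}(\s^0)=0$ for every orientation. With the orientation above, $C_a$ has linking vector $\bm w=(1,2)$ and $C_c$ has $\bm w=(2,-1)$. In Lemma \ref{twist}, a twist along $C_a$ shifts the lattice point by $(1,2)$, and a twist along $C_c$ does not move it. Hence
$$h\big(\s^0+(k,2k)\big)=0.$$
After reversing $L_2$, we can orient the circles so that the vectors are $(-1,2)$ and $(2,1)$. This gives $h(\s^0+(2m,m))=0$. Reversing both components does not change $h$. So $g_{HF}(\L_k)\le3k+O(1)$ for all four orientations.

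\smallskip\noindent
\emph{The lower bound for $g_4$.}
Let $L_1$ and $L_2$ bound disjoint surfaces $\Sigma_1,\Sigma_2\subset B^4$ of genera $g_1,g_2$. Take $\Sigma_1$ together with two parallel copies of $\Sigma_2$. This surface has $-\chi=2(g_1+2g_2)-3$. Its boundary is $L_1$, $L_2$ and a $0$-framed longitude of $L_2$. By $2\lambda_2=10k$ oriented saddle moves, each adding one crossing, we replace that longitude by the $\lambda_2$-framed one.

The link now obtained is a fixed link, twisted $k$ times along $C_a$ and $m$ times along $C_c$. Five coherently oriented strands pass through $C_a$. Four strands pass through $C_c$, two in each direction. Two oriented saddle moves beside $C_c$ cap off these four strands in pairs, and the $m$ twists can then be undone by rotating the caps. Five more saddle moves around the twists at $C_a$ split off the torus link $T(5,5k)$. What remains is independent of $k$, and we cap it off with a fixed surface.

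The resulting surface has boundedly many components. After joining them by tubes, we get a connected surface in $B^4$, bounded by $T(5,5k)$, with
$$-\chi\le2(g_1+2g_2)+10k+O(1).$$
By the local Thom conjecture, proved by Kronheimer and Mrowka \cite{KM}, $-\chi\ge20k-5$. Hence
$$g_1+2g_2\ge5k-O(1).$$
Now use two copies of $\Sigma_1$ and the reverse of $\Sigma_2$. This time five coherent strands pass through $C_c$, and two strands in each direction pass through $C_a$. The same argument gives
$$2g_1+g_2\ge5k-O(1).$$
Adding the two inequalities, we find $g_1+g_2\ge\frac{10}{3}k-O(1)$. With Proposition \ref{lspace}, this proves the theorem.
\qed

\end{document}
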